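\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}

\title[Inner Automorphisms Preserve Normal Subgroups]{A Short Proof that Inner Automorphisms of Compact Quantum Groups Preserve Normal Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patri proved that an automorphism of a compact quantum group which fixes every irreducible character restricts to each normal subgroup with faithful Haar measure. We give a short proof from the definitions. By Schur's lemma, the Haar measure of a normal subgroup is determined by its values on characters, and a faithful Haar measure determines the subgroup. We also treat normal subgroups in their maximal completion, and show by an example that the theorem fails for arbitrary completions.
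\end{abstract}

\maketitle

\section{Introduction}

Compact quantum groups were introduced by Woronowicz \cite{Wor87,Wor98}, who showed that they have a Haar measure and a Peter--Weyl theory. Their subgroups were defined by Podle\'s \cite{Podles}, and their normal subgroups by Wang \cite{Wang-CMP,Wang-JFA}. A quantum group may have too few points to conjugate by, so normality is expressed as the equality of the left and right coset spaces.

Patri \cite{Patri} proposed the automorphisms fixing all irreducible characters as a substitute for inner automorphisms. The main result relating the two notions is \cite[Theorem 4.5]{Patri}: every such automorphism restricts to every normal subgroup $N$ of $G$ whose Haar measure is faithful. This is the theorem we prove here. The group of these automorphisms was studied further by Chirvasitu and Patri \cite{CP}. Kasprzak, Skalski and So{\l}tan \cite{KSS} characterised normality in a different way, through the action of a quantum group of inner automorphisms.

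The proof in \cite{Patri} passes through the quotient $G/N$. Wang's multiplicity criterion for normality is used to compute the conditional expectation onto the coset algebra, and to show that it commutes with the automorphism. The kernel of the restriction to $N$ is then controlled on the coset algebra, by means of the counit, and afterwards on all positive elements, by means of the expectation. We replace these steps by the formula
\[
\varphi(u_{ij})=\delta_{ij}\,\frac{\varphi(\chi_u)}{\dim u}\qquad(u\text{ irreducible}),
\]
where $\varphi$ is the Haar measure of $N$ viewed as a state on $G$. An automorphism fixing the characters must then fix $\varphi$, hence also its null space, which is the ideal defining $N$. The formula is derived directly from the definition of normality. The argument needs no multiplicity criterion, quotient quantum group, counit or orthogonality relations, and it uses no result of \cite{Patri}.

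The ingredients have appeared separately before. The formula is a weak form of Wang's criterion \cite[Proposition 2.1]{Wang-JFA}, whose proof also compares left and right averages over $N$. Franz, Skalski and Tomatsu showed that normality is equivalent to centrality of $\varphi$ under convolution \cite[Lemma 3.10]{FST-roots}, and they recover a subgroup from the null space of $\varphi$ in \cite[Theorem 3.3]{FST-idem}. That central functionals are scalar on irreducible representations is standard; see \cite[Section 2]{DFY}. Our contribution is to reduce Patri's theorem to the invariance of this one state, and to prove that invariance by a single matrix computation.

The paper is arranged as follows.\\
Section 2 fixes notation and states the two facts from Woronowicz's theory that the proof uses.\\
Section 3 contains the whole proof (Lemma \ref{lem:scalar} and Theorem \ref{thm:main}).\\
Section 4, which is not needed for that proof, examines the faithfulness hypothesis. It can be replaced by maximality of $N$ (Proposition \ref{pro:max}), but it cannot be deleted (Theorem \ref{thm:example}).

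\section{Preliminaries}

Tensor products of $C^*$-algebras are minimal. Linear maps are applied to matrices entry by entry, and a scalar matrix is also regarded as a matrix over any unital algebra.

\begin{defn}
A \emph{compact quantum group} $G=(A,\Phi)$ consists of a unital $C^*$-algebra $A$ and a coassociative unital $*$-homomorphism $\Phi:A\to A\otimes A$ for which each of $(A\otimes 1)\Phi(A)$ and $(1\otimes A)\Phi(A)$ spans a dense subspace of $A\otimes A$.
\end{defn}

A \emph{representation} of dimension $d$ is a unitary $u\in M_d(A)$ with $\Phi(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. Its \emph{character} is $\chi_u=\sum_i u_{ii}$. It is \emph{irreducible} if the only matrices in $M_d(\mathbb C)$ commuting with $u$ are the multiples of $I$. By Schur's lemma, this is the same as having no non-trivial invariant subspace. We use the following two facts, due to Woronowicz \cite{Wor98} (see also \cite{MVD}).
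\begin{enumerate}
\item There is a unique state $h_G$ on $A$, the \emph{Haar measure}, such that
\[(\id\otimes h_G)\Phi(a)=h_G(a)1=(h_G\otimes\id)\Phi(a)\qquad(a\in A).\]
\item The linear span $\mathcal A$ of the entries of the irreducible representations is dense in $A$.
\end{enumerate}

\begin{defn}
A \emph{subgroup} of $G$ is a compact quantum group $N=(B,\Psi)$ together with a surjective $*$-homomorphism $\rho:A\to B$ satisfying $\Psi\rho=(\rho\otimes\rho)\Phi$. It is \emph{normal} if the two coset spaces
\begin{align*}
A_{G/N}&=\{a\in A:(\id\otimes\rho)\Phi(a)=a\otimes 1\},\\
A_{N\backslash G}&=\{a\in A:(\rho\otimes\id)\Phi(a)=1\otimes a\}
\end{align*}
are equal.
\end{defn}

\begin{defn}
$\Aut(G)$ is the group of $*$-automorphisms $\alpha$ of $A$ with $\Phi\alpha=(\alpha\otimes\alpha)\Phi$. The subgroup $\Aut_\chi(G)$ of \emph{inner} automorphisms consists of those $\alpha$ with $\alpha(\chi_u)=\chi_u$ for every irreducible $u$.
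\end{defn}

\section{Normal Subgroups under Inner Automorphisms I}

Let $N=(B,\Psi)$ be a normal subgroup of a compact quantum group $G=(A,\Phi)$, with surjection $\rho$, and put $\varphi=h_N\circ\rho$.

\begin{lem}\label{lem:scalar}
If $u$ is an irreducible representation of $G$ of dimension $d$, then
\[\varphi(u)=\frac{\varphi(\chi_u)}{d}\,I.\]
\end{lem}

\begin{proof}
Put $v=\rho(u)$ and $P=\varphi(u)=h_N(v)\in M_d(\mathbb C)$. The invariance of $h_N$, applied to $\Psi(v_{ij})=\sum_k v_{ik}\otimes v_{kj}$, says that $vP=P=Pv$. Hence
\[
(\id\otimes\rho)\Phi\big((uP)_{ij}\big)=\sum_k u_{ik}\otimes (vP)_{kj}=(uP)_{ij}\otimes 1 .
\]
So the entries of $uP$ lie in $A_{G/N}=A_{N\backslash G}$. They are therefore fixed by $(\varphi\otimes\id)\Phi$, which means that $PuP=uP$. Symmetrically, the entries of $Pu$ lie in $A_{N\backslash G}=A_{G/N}$ and are fixed by $(\id\otimes\varphi)\Phi$, so $PuP=Pu$. Thus $P$ commutes with $u$ and is a multiple of $I$. Its trace is $\varphi(\chi_u)$.
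\end{proof}

\begin{thm}[{\cite[Theorem 4.5]{Patri}}]\label{thm:main}
Let $G=(A,\Phi)$ be a compact quantum group and $N=(B,\Psi)$ a normal subgroup, with surjection $\rho$ and with faithful Haar measure $h_N$. For every $\alpha\in\Aut_\chi(G)$ there is $\beta\in\Aut(N)$ making the following diagram commute:
\[
\xymatrix{A\ar[r]^{\alpha}\ar[d]_{\rho}&A\ar[d]^{\rho}\\ B\ar[r]_{\beta}&B}
\]
\end{thm}

\begin{proof}
If $u$ is an irreducible representation, then so is $\alpha(u)$, since the same scalar matrices commute with both. The two have the same dimension and character, so $\varphi(\alpha(u))=\varphi(u)$ by Lemma \ref{lem:scalar}. By density,
\begin{equation}\label{eq:inv}
\varphi\circ\alpha=\varphi .
\end{equation}
As $h_N$ is faithful, we obtain for every $a\in A$
\begin{equation}\label{eq:ker}
\rho(a)=0\iff\varphi(a^*a)=0\iff\varphi\big(\alpha(a)^*\alpha(a)\big)=0\iff\rho(\alpha(a))=0 .
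\end{equation}
The surjections $\rho$ and $\rho\alpha$ thus have the same kernel, so $\beta(\rho(a))=\rho(\alpha(a))$ defines a $*$-automorphism $\beta$ of $B$. Finally,
\[
\Psi\beta\rho=\Psi\rho\alpha=(\rho\alpha\otimes\rho\alpha)\Phi=(\beta\rho\otimes\beta\rho)\Phi=(\beta\otimes\beta)\Psi\rho ,
\]
and $\rho$ is onto, so $\beta\in\Aut(N)$.
\end{proof}

\begin{rem}
The intermediate result \cite[Proposition 4.4]{Patri}, which assumes only $\alpha\in\Aut(G)$ and $\alpha(A_{G/N})=A_{G/N}$, follows in the same way. Write $P=c_uI$ in the proof of Lemma \ref{lem:scalar}. Applying $h_N$ to $vP=P$ gives $c_u\in\{0,1\}$, which is Wang's criterion. If $c_u=1$, the entries of $u=uP$ lie in $A_{G/N}$. Conversely, if the entries of $u$ lie in $A_{G/N}$, they are fixed by $(\id\otimes\varphi)\Phi$, so $uP=u$ and $c_u=1$. Hence $c_{\alpha(u)}=c_u$, and \eqref{eq:inv} holds again.
\end{rem}

\section{Normal Subgroups under Inner Automorphisms II}

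We now ask what remains true when $h_N$ is not faithful. Let $\mathcal B$ be the span of the entries of the irreducible representations of $N$. For this section we need more of Woronowicz's theory \cite{Wor98,MVD}. Every representation is a direct sum of irreducible ones, and $\mathcal A$ and $\mathcal B$ are $*$-algebras. The state $h_N$ is faithful on $\mathcal B$. Entries of inequivalent irreducible representations of $N$ are orthogonal for $h_N$. We call $N$ \emph{maximal} if $B$ is the enveloping $C^*$-algebra of $\mathcal B$.

\begin{pro}\label{pro:max}
Let $N$ be any normal subgroup of $G$ and let $\alpha\in\Aut_\chi(G)$. Then $\mathcal B$ has a $*$-automorphism $\beta_0$ with $\beta_0\rho=\rho\alpha$ on $\mathcal A$. If $N$ is maximal, the conclusion of Theorem \ref{thm:main} holds.
\end{pro}

\begin{proof}
Since $\alpha$ permutes the irreducible representations, $\alpha(\mathcal A)=\mathcal A$. The space $\rho(\mathcal A)$ is spanned by the entries of those irreducible representations of $N$ which occur in some $\rho(u)$. If an irreducible $w$ did not occur, the functional $b\mapsto h_N(w_{11}^*b)$ would vanish on the dense subspace $\rho(\mathcal A)$, although $h_N(w_{11}^*w_{11})>0$. So $\rho(\mathcal A)=\mathcal B$.

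The proof of \eqref{eq:inv} did not use faithfulness. Since $h_N$ is faithful on $\mathcal B$, the equivalences \eqref{eq:ker} hold for $a\in\mathcal A$, and they define $\beta_0$. If $N$ is maximal, $\beta_0$ extends to a $*$-automorphism $\beta$ of $B$. Then $\beta\rho=\rho\alpha$ by continuity, and $\beta\in\Aut(N)$ as before.
\end{proof}

So the only possible obstruction is the norm of $B$. Quantum group norms lying strictly between the reduced and the maximal one were constructed by Kyed and So{\l}tan \cite{KS} and by Brown and Guentner \cite{BG}. We build such a norm on a semidirect product so that it is not invariant under conjugation by a classical point. Conjugations of this kind go back to Wang \cite{Wang-PLMS}; see also \cite[Section 5]{Patri}.

We use two classical results. Fell's absorption principle \cite[Theorem 2.5.5]{BO} says that the tensor product of the regular representation of a discrete group with any unitary representation is a multiple of the regular representation. Kesten \cite{Kesten} proved that $\|\sum_{t\in S}\lambda_F(t)\|=2\sqrt3$, where $F$ is the free group on $x,y$, the set $S$ is $\{x^{\pm1},y^{\pm1}\}$, and $\lambda_F$ is the regular representation.

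\begin{thm}\label{thm:example}
There are a compact quantum group $G$, a normal subgroup $N$ and $\alpha\in\Aut_\chi(G)$ such that no $\beta\in\Aut(N)$ satisfies $\beta\rho=\rho\alpha$.
\end{thm}

\begin{proof}
\emph{The quantum group.} Let $\Gamma=F\times F$ and let $\theta$ be the flip of the two factors. Let $A=C^*(\Gamma)\oplus C^*(\Gamma)$, with full group $C^*$-algebras, and let $e_0,e_1$ be the units of the summands. Reading indices modulo $2$, define a unital $*$-homomorphism $\Phi:A\to A\otimes A$ by
\[
\Phi(ge_m)=\sum_{k+l=m}ge_k\otimes\theta^k(g)e_l\qquad(g\in\Gamma).
\]
For each $g$, the $2\times2$ matrix with entries $u_{kl}=\theta^k(g)e_{k+l}$ is unitary and satisfies $\Phi(u_{kl})=\sum_j u_{kj}\otimes u_{jl}$. These entries span a dense subspace of $A$, so $\Phi$ is coassociative. The density conditions follow from
\[
\sum_j\Phi(u_{kj})(1\otimes u_{lj}^*)=u_{kl}\otimes1,\qquad \sum_j(u_{jk}^*\otimes1)\Phi(u_{jl})=1\otimes u_{kl}.
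\]
Thus $G=(A,\Phi)$ is a compact quantum group. Direct substitution shows that its Haar measure is $h_G(ge_k)=\frac12\delta_{g,1}$.

\emph{The automorphism.} The formula $\alpha(ge_k)=\theta(g)e_k$ defines an element of $\Aut(G)$. Let $s:A\to\mathbb C$ be the $*$-homomorphism $s(ge_k)=\delta_{k,1}$. On the elements $ge_m$ one checks that
\[
(s\otimes\id\otimes s)(\Phi\otimes\id)\Phi=\alpha,\qquad (s\otimes s\otimes\id)(\Phi\otimes\id)\Phi=\id .
\]
For any representation $w$, these identities give $\alpha(w)=s(w)\,w\,s(w)$ and $s(w)^2=I$. So $\alpha(\chi_w)=\chi_w$, and $\alpha\in\Aut_\chi(G)$.

\emph{The subgroup.} Let $\lambda$ be the regular representation of $\Gamma$ and let $\sigma(p,q)=\lambda_F(p)$. Put $\pi_0=\lambda\oplus\sigma$ and $\pi_1=\lambda$, and define
\[
B=\pi_0(C^*(\Gamma))\oplus\pi_1(C^*(\Gamma)),\qquad \rho=\pi_0\oplus\pi_1:A\to B.
\]
By Fell's principle, $\pi_k\otimes(\pi_l\circ\theta^k)$ is a multiple of $\lambda$ if $(k,l)\neq(0,0)$, and it is a sum of copies of $\lambda$ and $\sigma$ if $(k,l)=(0,0)$. In each case it factors through $\pi_{k+l}$. Hence $(\rho\otimes\rho)\Phi=\Psi\rho$ for a $*$-homomorphism $\Psi:B\to B\otimes B$. The axioms pass from $\Phi$ to $\Psi$ because $\rho$ is onto, so $N=(B,\Psi)$ is a subgroup of $G$.

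Both $\pi_0$ and $\pi_1$ contain $\lambda$, so $h_G$ descends to an invariant state on $B$. Thus $h_N\rho=h_G$. Every $a\in A_{G/N}$ then satisfies $a=(\id\otimes h_G)\Phi(a)=h_G(a)1$, and likewise for $A_{N\backslash G}$. Both coset spaces equal $\mathbb C1$, so $N$ is normal.

\emph{The obstruction.} Let $a=\sum_{t\in S}(1,t)e_0$. Since $\sigma$ is trivial on $\{1\}\times F$, we have $\|\rho(a)\|=4$. On the other hand, $\alpha(a)=\sum_{t\in S}(t,1)e_0$, and $\pi_0$ restricts on $F\times\{1\}$ to a multiple of $\lambda_F$. So $\|\rho(\alpha(a))\|=2\sqrt3<4$. An automorphism of $B$ is isometric, so none can send $\rho(a)$ to $\rho(\alpha(a))$.
\end{proof}

\end{document}
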